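# Set Agreement under General Omission Failures without a Correct Majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronous $k$-set agreement among $n$ processes, at most $t$ of which omit to send or to receive messages, is solvable exactly if $t<kn/(k+1)$. With a correct majority, the optimal number of rounds is $\lfloor t/k\rfloor+1$. Without one, the algorithm of Raynal and Travers (2006) takes $t-k+2$ rounds, and it has been open whether $\lfloor t/k\rfloor+1$ rounds always suffice.

We show that they do not, for every $k\ge2$, and that no function of $t/k$ bounds the number of rounds. We then give a deterministic algorithm with $O((t/k)\log^3k)$ rounds, which is optimal up to the polylogarithmic factor. As in fault-tolerant multiparty session types, the communication structure is fixed in advance, and missing messages are replaced by default values.

## 1 Introduction

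In *$k$-set agreement* every process proposes a value, every correct process decides a proposed value, and at most $k$ values are decided [3]. If up to $t$ of $n\ge t+k+1$ synchronous processes may crash, then $\lfloor t/k\rfloor+1$ rounds are necessary and sufficient [4].

*General omission* failures [11] are more severe. A faulty process may keep running while any of its incoming or outgoing messages are lost. Its decision still counts towards the $k$ values. For $t<n/2$ this costs no additional rounds [13]. Raynal and Travers [14] showed that the problem is solvable if and only if $t<kn/(k+1)$. Their algorithm for this range takes $t-k+2$ rounds, and they left open whether $\lfloor t/k\rfloor+1$ can be attained. The two bounds can differ by a factor of order $k$.

We answer this question and narrow the gap to a polylogarithmic factor. Let $n/2\le t<kn/(k+1)$ and $k\le t$.

- For every $k\ge2$, the bound $\lfloor t/k\rfloor+1$ is unattainable for $n=2k+1$ and $t=2k-1$ (Theorem 4.2).
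- If $t$ is maximal and $k\le 2n/3$, then $\Omega(\log^*k)$ rounds are necessary, even when $t/k<2$ (Theorem 4.4).
- $O(t/k+n/(n-t))$ rounds suffice. This is optimal up to a constant factor if $k=O(\sqrt t)$ or if $n-t=\Omega(n)$ (Theorem 5.3).
- $O((t/k)\log^3k)$ rounds always suffice (Theorem 6.7).

The algorithm behind the last result bears a resemblance to the fault-tolerant multiparty session types of Peters, Nestmann, and Wagner [12]. There, a failure must not influence the subsequent communication structure. A receiver that misses a message continues with a default value, and assumptions about failures are kept apart in *failure patterns*. They use this principle to preserve typing. Our algorithm also has a fixed communication structure and default values.

### 1.1 Related Work

The closest work is [14]. To our knowledge, its bound has not been improved for $t\ge n/2$. The trust sets and the flooding of minima in Section 5 are taken from that paper. Our contribution in that section is the analysis.

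Round lower bounds for set agreement are also known for Byzantine failures [10], for dynamic networks [6], and for crashes in a known network [7]. These bounds are topological, whereas ours are combinatorial. Lemma 4.3 is a form of the Ramsey-type argument behind Linial's lower bound for colouring rings [9]. The idea of applying such a lemma repeatedly, until most identifiers are used, is due to Czygrinow, Hańćkowiak, and Wawrzyniak [5].

Our algorithm is a relative of the rotating coordinator algorithm [2], which is the case study of [12]. Sets of coordinators of geometrically varying density resemble the Decay protocol for radio networks [1]. Fixing a random schedule by a union bound over all small sets goes back to Komlós and Greenberg [8].

### 1.2 Summary

Section 2 explains informally what changes without a majority. Section 3 fixes the model, and Section 4 proves the lower bounds. Section 5 analyses flooding. Section 6 presents and verifies the main algorithm.

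## 2 Masking Failures without a Majority

Let $q=n-t$. A failure pattern has three ways of keeping values alive.

**Partitions.** A group of $q$ processes that is cut off from the rest may be the set of correct processes, so it has to decide on its own. Each such value uses up $q$ processes.

**Dying chains.** A value is passed along processes that each lose their connections immediately afterwards. This uses up processes in every round, and it explains the term $t/k$.

**Waves.** Let $q=2$, and let the working links form a path with increasing inputs. If each process repeatedly adopts the least value it sees, then all values move along the path and only one disappears per round. No process has a reason to consider itself faulty.

A correct majority excludes waves, because any two sets of $q$ processes then intersect. Without a majority, the processes have to break symmetry in a network chosen by the adversary.

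One might try to build clusters along the links that currently work. But the adversary can cut the chosen links and leave the others intact. We therefore never reorganise after a failure. A schedule, fixed before the run, says who coordinates when. A process that hears from no coordinator keeps its value by default. Since the schedule does not depend on the run, the clusters are needed only in the proof. There we can choose them after seeing the entire failure pattern.

## 3 Processes and Failure Patterns

The processes $\Pi=\{1,\dots,n\}$ are deterministic, know $n,t,k$, and have inputs in $\mathbb N$. In each round every process sends a message to every process, receives, and updates its state. A message that does not arrive is replaced by the default value $\bot$. The *view* of a process consists of its name, its input, and what it has received.

Throughout, $k<n$ and $q=n-t$. We assume $t<kn/(k+1)$, which is equivalent to
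$$q>\frac n{k+1}.$$
We write $\log$ for the binary logarithm and $\log^*$ for the iterated logarithm.

**Definition 3.1 (Failure Pattern).** A *failure pattern* is a set of lost messages, each given by a round, a sender, and a different receiver. A set of processes is *intact* if no message between its members is lost. A pattern is *admissible* if some set of $q$ processes is intact.

This is the general omission model. The correct processes form an intact set. Conversely, given an intact set of size $q$, every loss can be blamed on one of the other $t$ processes. To the other processes, a crash looks like the loss of all further messages, so crashes need no separate treatment.

**Definition 3.2 (Set Agreement).** An algorithm *solves $k$-set agreement in $R$ rounds* if the following hold for all inputs and all admissible patterns.

- **Termination.** Every member of an intact set of $q$ processes decides by the end of round $R$.
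- **Validity.** Every decided value is an input.
- **Agreement.** At most $k$ values are decided by all processes together.

Let $R(n,t,k)$ be the least such $R$.

By [4], tolerating $t'$ crashes takes at least $\lfloor t'/k\rfloor+1$ rounds if $n\ge t'+k+1$. With $t'=\min\{t,n-k-1\}\ge t-k$ we obtain
$$R(n,t,k)\ge\lfloor t/k\rfloor.\tag{1}$$

The *past* of $p$ consists of $p$ and all processes from which a chain of delivered messages, sent in increasing rounds up to $R$, leads to $p$.

**Lemma 3.3 (Locality).** *A value that $p$ decides by round $R$ is the input of a process in its past.*

*Proof.* Give all processes outside the past of $p$ the input of $p$. This does not change the view of $p$. Now apply validity. ∎

## 4 Failure Patterns that Delay Agreement

### 4.1 Five Processes

The smallest instance in which $\lfloor t/k\rfloor+1<t-k+2$ is $(n,t,k)=(5,3,2)$. We show that two rounds do not suffice there. We start with an auxiliary fact.

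**Lemma 4.1 (Common Image).** *Let $|W|\in\{4,5\}$, and let $h\colon W\to W$ have no fixed point. Suppose that $h(y)\ne h(y')$ implies $h(y)=y'$ or $h(y')=y$. Then there is $w\in W$ with $h(y)=w$ for all $y\ne w$.*

*Proof.* The map $h$ is not constant. If a fibre has $|W|-1$ elements, then its image is the remaining element, and we are done.

Assume that all fibres are smaller. Every pair of elements from different fibres has the form $\{y,h(y)\}$, so there are at most $|W|$ such pairs. For $|W|=5$ there are at least six. For $|W|=4$ there are at least five, unless there are two fibres of size two. In that case the four pairs $\{y,h(y)\}$ must be distinct and must all join the two fibres. But then the two values of $h$ are mapped to each other and yield the same pair. ∎

The next proof extracts from an algorithm a winner for each pair and each triple of processes. It then shows that these winners are inconsistent.

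**Theorem 4.2 (Two Rounds Do Not Suffice).** *For every $k\ge2$ we have $R(2k+1,2k-1,k)\ge3$, whereas $\lfloor t/k\rfloor+1=2$.*

*Proof.* Here $q=2$. Assume a two-round algorithm, and give every process its name as input. A pair is *isolated* if it is intact and receives nothing from other processes.

Let $P=\{1,\dots,5\}$. In all patterns below, the other processes form $k-2$ isolated pairs whose messages to $P$ are lost. By Lemma 3.3 they decide at least $k-2$ values outside $P$, and the members of $P$ decide values in $P$. Hence at most two values are decided in $P$. Messages within $P$ are lost unless we list them. Every pattern below isolates a pair in $P$ and is thus admissible.

Suppose that $x$ and $y$ receive from each other in round 1, and that $x$ receives from $y$ in round 2. Then $x$ decides by round 2. Indeed, we can make $\{x,y\}$ intact without changing the view of $x$ after two rounds.

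**Pairs.** The members of an isolated pair $\{a,b\}\subseteq P$ decide values in $\{a,b\}$. We can isolate a second pair in $P$ at the same time. So $a$ and $b$ decide the same value, which we call $\gamma(ab)$.

**Triples.** Let $T=\{x,y,z\}\subseteq P$, and isolate $P\setminus T$. Then at most one value is decided in $T$, and it lies in $T$.

Let $\delta(x,y)$ be the decision of $x$ if, in round 1, both $x$ and $y$ receive from the two other members of $T$, and, in round 2, $x$ receives only from $y$. By delivering all first-round messages within $T$, we see that $\delta(x,y)=\delta(x',y')$ whenever $x\ne x'$. So $\delta$ has a constant value, which we call $\gamma(T)$ or $\gamma(xyz)$.

Now deliver all first-round messages within $T$ except $x\to z$. In round 2 deliver $y\to x$ and $y\to z$. Then $x$ decides $\gamma(T)$, and hence so does $z$. Since a decision depends only on the view, we have:

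> (∗) If $z$ receives only from $y$ in both rounds, and $y$ receives exactly from $x$ and $z$ in round 1, then $z$ decides $\gamma(xyz)$.

**Five processes.** Write $P=\{a,b,c,d,e\}$ in any order. Deliver $a\to c$, $c\to d$, $d\to c$, and $e\to d$ in round 1, and $d\to c$ in round 2. We extend this in two ways. In both, $c$ has the same view and decides the same value $v$. By Lemma 3.3, $v\neq b$.

- Isolate $\{a,b\}$, and deliver $d\to e$ in both rounds. By (∗), $e$ decides $\gamma(cde)$, which differs from $\gamma(ab)$. So $v\in\{\gamma(cde),\gamma(ab)\}$.
- Isolate $\{e,b\}$, and deliver $c\to a$ in both rounds. By (∗), $a$ decides $\gamma(acd)$, which differs from $\gamma(eb)$. So $v\in\{\gamma(acd),\gamma(eb)\}$.

The case $v=\gamma(ab)=\gamma(eb)$ would give $v=b$. Therefore
$$\gamma(acd)=\gamma(cde)\quad\text{or}\quad\gamma(acd)=\gamma(ab)=a\quad\text{or}\quad\gamma(cde)=\gamma(eb)=e.\tag{2}$$

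**The contradiction.** Fix $b$, let $W=P\setminus\{b\}$, and let $h(y)=\gamma(W\setminus\{y\})$. By (2), Lemma 4.1 applies. It yields an element $\kappa(b)\in W$ such that $\gamma(T)=\kappa(b)$ for every triple $T\subseteq W$ that contains $\kappa(b)$.

Apply (2) with $a=\kappa(b)$ and some $e\in W\setminus\{a,h(a)\}$. Here $\gamma(acd)=a$ and $\gamma(cde)=h(a)\notin\{a,e\}$. Only the second alternative remains, so
$$\gamma(\{\kappa(b),b\})=\kappa(b).\tag{3}$$

The map $\kappa\colon P\to P$ has no fixed point. If $b\ne b'$, $\kappa(b)\ne b'$, and $\kappa(b')\ne b$, then $\kappa(b)=\gamma(P\setminus\{b,b'\})=\kappa(b')$. By Lemma 4.1, there is $w$ with $\kappa(b)=w$ for all $b\ne w$. Let $w'=\kappa(w)$. Then (3) gives $\gamma(ww')=w$ for $b=w'$, and $\gamma(ww')=w'$ for $b=w$. This is a contradiction. ∎

Together with the upper bound $t-k+2$ of [14], this shows $R(5,3,2)=3$.

### 4.2 Lines

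Next we show that every sufficiently fast algorithm produces waves. A *window* of a sequence is a run of $2m+1$ consecutive entries. Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

**Lemma 4.3 (Uniform Sequences).** *Let $m\ge1$ and $M=\exp_{2m}(8m(2m+1))$. Colour the increasing $(2m+1)$-tuples over a set of more than $M$ integers with $2m+1$ colours. Then there is an increasing sequence of length $10m$ whose $8m$ windows all have the same colour.*

*Proof.* Assume the contrary. Label each tuple with its colour and with the largest number of windows in a single-coloured increasing sequence that ends with this tuple. This labelling $\varphi$ has at most $8m(2m+1)$ values. For $u=2m+1$ it satisfies
$$\varphi(i_1,\dots,i_u)\ne\varphi(i_2,\dots,i_{u+1})\qquad\text{whenever } i_1<\dots<i_{u+1}.$$

Given a labelling with this property for some $u\ge2$, define
$$\varphi'(i_1,\dots,i_{u-1})=\{\varphi(i_1,\dots,i_{u-1},j)\mid j>i_{u-1}\}.$$
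The label $\varphi(i_1,\dots,i_u)$ lies in $\varphi'(i_1,\dots,i_{u-1})$ but not in $\varphi'(i_2,\dots,i_u)$. So $\varphi'$ has the property for $u-1$. After $2m$ steps we obtain an injective labelling of single integers with at most $M$ labels, which is impossible. ∎

**Theorem 4.4 (Iterated Logarithm).** *There is a constant $c>0$ such that, for $k\le2n/3$,*
$$R(n,t,k)\ \ge\ c\cdot\frac{n}{qk}\cdot\log^*k.$$
*In particular, $R(n,t,k)=\Omega(\log^*k)$ if $t$ is the largest integer below $kn/(k+1)$.*

*Proof.* Consider an algorithm with $R$ rounds. Since $k<n$, we have $R\ge1$. Let
$$\beta=\Big\lfloor\frac{2n}{3k}\Big\rfloor\ge\frac n{3k},\qquad w=\lceil q/\beta\rceil,\qquad m=wR,\qquad N=\lfloor 3k/2\rfloor.$$
Choose $N$ disjoint *blocks* of $\beta$ processes, numbered $1,\dots,N$. The members of block $i$ have input $i$. All other processes have input $0$.

A *line* is an increasing sequence of at least $2m+1$ blocks. A non-empty family of disjoint lines defines a pattern: a message is delivered exactly if its sender and its receiver lie in the same line, in blocks at most $w$ positions apart. Any $w$ consecutive blocks of a line form an intact set of at least $q$ processes. So the pattern is admissible, and all processes on lines decide.

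Information travels at most $w$ positions per round. Hence the view of a process in the middle block of a window depends only on that window. By Lemma 3.3, the least process of the middle block decides the number of a block in the window. Colour the window with the position of that block.

By Lemma 4.3, we can remove single-coloured lines of length $10m$ until at most $M$ blocks remain. If no line is removed, then $k\le N\le M$. Otherwise consider the pattern of all removed lines. The $8m$ windows of a line yield $8m$ different decisions, and different lines have different inputs. Thus $k\ge\frac45(N-M)$. In both cases $k\le4M+2$, and so $\log^*k=O(m)=O(wR)$.

Since $qk/n>1/2$, we have $w\le3qk/n+1\le5qk/n$. This proves the bound. For maximal $t$ we have $q=\lfloor n/(k+1)\rfloor+1\le2n/k$. ∎

The instances $n=2k+1$, $t=2k-1$ show that $R(n,t,k)$ is unbounded even for $t/k<2$.

## 5 Trust and Flooding

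### 5.1 Trust

Both of our algorithms run on top of the following layer. Every process starts *active* and *trusts* all processes.

In each round an active process sends its payload to the processes it trusts, including itself, and $\bot$ to the others. It then stops trusting every process from which it obtained $\bot$, and it *hears* the remaining trusted processes. If fewer than $q$ remain, it becomes inactive at the end of the round. An inactive process sends only $\bot$ and hears nobody.

Let $H_r(p)$ be the set of processes that $p$ hears in round $r$, and let $H_0(p)=\Pi$. Then $p$ is active after round $r$ exactly if $|H_r(p)|\ge q$. Let $G_r$ be the graph on $\Pi$ in which two different processes are adjacent if they hear each other in round $r$.

**Lemma 5.1 (Trust).** *For all $r\ge0$:*

1. *$H_{r+1}(p)\subseteq H_r(p)$, and hence $G_{r+1}\subseteq G_r$.*
2. *If $u\in H_{r+1}(p)$, then $u$ is active after round $r$ and $p\in H_r(u)$.*
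3. *After round $r$, a process hears only itself and its neighbours in $G_r$.*
4. *The members of an intact set of $q$ processes are always active.*

*Proof.* Trust is never restored, which gives (1). If $u\in H_{r+1}(p)$, then $u$ sent its payload to $p$ in round $r+1$. So $u$ was active and trusted $p$, which gives (2). Item (3) follows from (1) and (2). For (4), induction on the round shows that the members of the set always trust each other. ∎

Call a set *closed at $r$* if it is a union of connected components of $G_r$. It is then closed at all later rounds, and no value enters it after round $r$.

### 5.2 Flooding

Each process $p$ holds a value $x_p$, initially its input. In a round of *flooding* the payload is $x_p$, and $p$ replaces $x_p$ by the least value it hears. Inactive processes keep their values.

We charge each surviving value to processes. A value that arrived early is charged to the processes that hold it. A value that arrived late has travelled along a long chain, and we show that most members of this chain have become inactive.

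**Lemma 5.2 (Flooding).** *Let $Z$ be closed at $r$, and let $g$ be an integer with $1\le g\le q$. Suppose that round $r$ is followed by $\ell\ge2g+3\lfloor|Z|/q\rfloor+2$ rounds of flooding. Then the members of $Z$ that are active afterwards hold at most $|Z|/g$ different values.*

*Proof.* Renumber the rounds so that $r=0$. Let $x_p^j$ be the value of $p$ after round $j$. It does not increase with $j$. For each value $v$ in question, fix some $p\in Z$ that is active after round $\ell$ and has $x_p^\ell=v$. We let the members of $Z$ pay at least $g$ to $v$.

**Case $x_p^{\ell-2}=v$.** Let $u\in H_\ell(p)$. Then $x_u^{\ell-1}\ge v$. By Lemma 5.1(2), $u$ heard $p$ in round $\ell-1$ and is active after that round. So $x_u^{\ell-1}=v$. Each of these at least $q$ processes pays $1$ to $v$.

**Case $x_p^{\ell-2}>v$.** Say that $y$ *acquires* $v$ in round $j$ if $x_y^{j-1}>v=x_y^j$. Then $y$ hears in round $j$ some $y'$ with $x_{y'}^{j-1}=v$. If $j\ge2$, then $y$ also heard $y'$ in round $j-1$. So $x_{y'}^{j-2}\ge x_y^{j-1}>v$, and $y'$ acquires $v$ in round $j-1$.

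Going backwards from $p$, we find $y_0,\dots,y_{\ell-3}\in Z$ such that $y_j$ holds $v$ and is active after round $j$, and acquires $v$ in round $j$ if $j\ge1$.

Call $j$ *wide* if $y_j$ is active after round $j+2$. In this case $W_j=H_{j+2}(y_j)\subseteq Z$ has at least $q$ members. Each $u\in W_j$ heard $y_j$ in round $j+1$, so $x_u^{j+1}\le v$.

Let $j'\ge j+3$ be wide too. Each $u\in W_{j'}$ was heard by $y_{j'}$ in round $j'-1$, so $x_u^{j+1}\ge x_u^{j'-2}>v$. Hence $W_j$ and $W_{j'}$ are disjoint.

So each residue class modulo $3$ contains at most $\lfloor|Z|/q\rfloor$ wide indices. At least $2g$ of the $\ell-2$ indices are therefore not wide. For each of them, $y_j$ pays $1/2$ to $v$.

**Total payment.** A process that is active after round $\ell-1$ pays only in the first case, and only to the value it holds after that round. Any other process $y$ pays only in the second case. There are at most two indices $j$ such that $y$ is active after round $j$ but not after round $j+2$. For each of them it pays only to $x_y^j$. So every member of $Z$ pays at most $1$. ∎

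From now on let
$$g=\lfloor n/(k+1)\rfloor+1.$$
Then $g\le q$ and $n/g<k+1$.

**Theorem 5.3 (Additive Bound).** $R(n,t,k)\le2\lfloor n/(k+1)\rfloor+3\lfloor n/q\rfloor+4$.

*Proof.* Flood for this many rounds, and let the active processes decide their values. Termination follows from Lemma 5.1(4). Validity holds because values are only copied. Agreement is Lemma 5.2 with $Z=\Pi$. ∎

Let $t\ge n/2$ and $t\ge k$. Since $\lfloor n/q\rfloor\le k$, Theorem 5.3 and (1) give $R(n,t,k)=\Theta(t/k)$ if $k=O(\sqrt t)$ or $q=\Omega(n)$.

## 6 The Scheduled Coordinator Algorithm

The term $n/q$ in Theorem 5.3 accounts for waves, and it is small inside small components. We now treat large components by a schedule of coordinators.

### 6.1 Schedule and Specification

Let $k\ge2$. Let $s$ be the least power of two with $s\ge256n/k$, and let
$$b=3\lceil s/q\rceil,\qquad\lambda=\min\{\log s,\lceil\log k\rceil\}.$$
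Since $q>n/(2k)$, we have $s/q<1024$. So $b$ is bounded by a constant. If $s\le n$, let
$$L=\lfloor2s\ln(en/s)\rfloor+1\ \ge\ 2s+1.$$

A *schedule* is a list of *level functions* $f_1,\dots,f_L\colon\Pi\to\{0,\dots,\log s\}$. For $A,D\subseteq\Pi$ with $D\neq\emptyset$, define
$$\mu_i(D)=\min_{u\in D}f_i(u),\qquad X_i(A,D)=2^{\mu_i(D)}+\big|\{p\in A\mid f_i(p)\le\mu_i(D)\}\big|.$$
A small value of $X_i(A,D)$ says that some member of $D$ has a low level, and that it precedes almost all members of $A$.

**Lemma 6.1 (Schedule).** *If $s\le n$, there is a schedule such that $\sum_{i=1}^LX_i(A,D)\le60L$ for all $A,D\subseteq\Pi$ with $|A|\le s=|D|$.*

*Proof.* Since $X_i$ is monotone in $A$, it suffices to treat $|A|=s$. Choose all levels independently, with $\Pr[f_i(p)\le a]=2^a/s$ for $0\le a\le\log s$. Fix $A$, $D$, and $i$, and write $X=X_i(A,D)$.

For $x=2^a\le s$ we have $\Pr[\mu_i(D)>a]=(1-x/s)^s\le e^{-x}$. The probability that at least $6x$ members of $A$ have level at most $a$ is at most
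$$\binom s{6x}(x/s)^{6x}\le(e/6)^{6x}\le e^{-x}.$$
If neither event occurs, then $X<7x$. So $\Pr[X\ge7x]\le2e^{-x}$. This also holds for powers of two $x>s$, because $X\le2s$.

For real $y\ge7$, rounding $y/7$ down to a power of two gives $\Pr[X\ge y]\le2e^{-y/14}$. For $0\le y<7$ this bound is trivial. Hence
$$\mathbb E\,e^{X/28}=1+\frac1{28}\int_0^\infty e^{y/28}\Pr[X>y]\,dy\le3.$$
By independence and Markov's inequality, the sum over $i$ exceeds $60L$ with probability at most $3^Le^{-60L/28}\le e^{-L}$. There are at most $(en/s)^{2s}<e^L$ pairs $(A,D)$, so some schedule works for all of them. ∎

Fix the lexicographically first such schedule. It depends only on $n$ and $k$. On top of the trust layer, every process $p$ runs three stages.

**Coordination.** If $s>n$, skip this stage. Otherwise run $\lceil\log k\rceil$ *sweeps*, each consisting of the *epochs* $i=1,\dots,L$. At the start of an epoch, $p$ is unmarked. Epoch $i$ consists of the *phases* $a=0,\dots,\lambda-1$:

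1. If $f_i(p)=a$, then $p$ marks itself.
2. For $4b$ rounds, the payload of $p$ is $x_p$ together with a bit that says whether $p$ is marked. If $p$ is unmarked and hears a marked process, then $p$ *copies* the value of the least such process and becomes marked. By default, $p$ keeps its value.

**Flooding.** Flood for $2g+3\lfloor s/q\rfloor+2$ rounds.

**Decision.** If $p$ is active, it decides $x_p$.

A message contains at most one value and a constant number of further bits. In the terms of [12], every interaction is an unreliable communication with a default value. No failure causes an additional message or changes the schedule.

### 6.2 Failure Patterns in Hindsight

Fix a failure pattern. Let $B(r)$ be the set of processes whose component in $G_r$ has at least $s$ members. This set is closed at $r$, and $B(r+1)\subseteq B(r)$. We first show that its members had many processes nearby two rounds earlier.

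**Lemma 6.2 (Balls).** *If $p\in B(r+2)$, then at least $s$ processes have distance at most $b$ from $p$ in $G_r$.*

*Proof.* Let $C$ be the component of $p$ in $G_{r+2}$. Every $u\in C$ is heard by some process in round $r+2$. By Lemma 5.1(2), $|H_{r+1}(u)|\ge q$. By Lemma 5.1(3), $u$ and its neighbours in $G_r$ number at least $q$.

Measure distances in $G_r$. If all of $C$ lies within distance $b$ of $p$, we are done. Otherwise $C$, which is connected in $G_r$, contains processes at the distances $0,3,\dots,b-3$ from $p$. Their closed neighbourhoods are disjoint and lie within distance $b$ of $p$. Together they have at least $qb/3\ge s$ members. ∎

Now fix a sweep. Let it start after round $r_0$, and let its epoch $i$ end with round $r_i$. Write $B_i=B(r_i)$ and $\Gamma_i=G_{r_i}$. For $p\in B_2$ let
$$\tau(p)=\max\{i\le L-1\mid p\in B_{i+1}\}.$$
An epoch has at least two rounds. By Lemma 6.2 we can choose a set $K(p)$ of exactly $s$ processes within distance $b$ of $p$ in $\Gamma_{\tau(p)}$. Note that $K(p)\subseteq B_0$.

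The graph changes during the sweep, but Lemma 6.1 speaks about fixed sets. We obtain such sets by building clusters backwards in time.

**Lemma 6.3 (Clusters).** *There is a family $\mathcal F$ of at most $2|B_0|/s$ pairs $(A,D)$ with $|A|\le s=|D|$ such that:*

1. *the sets $A$ partition $B_2$;*
2. *if $(A,D)\in\mathcal F$ and $p\in A$, then every member of $D$ has distance at most $4b$ from $p$ in $\Gamma_{\tau(p)}$.*

*Proof.* Scan $B_2$ in order of non-increasing $\tau$. If $K(p)$ meets $K(c)$ for an earlier *centre* $c$, assign $p$ to one such $c$. Otherwise make $p$ a centre and assign it to itself. The sets $K(c)$ of the centres are disjoint, so there are at most $|B_0|/s$ centres.

If $u$ is scanned before $p$, then $\Gamma_{\tau(u)}\subseteq\Gamma_{\tau(p)}$. In particular, $p$ has distance at most $2b$ from its centre in $\Gamma_{\tau(p)}$.

For each centre $c$, list the processes assigned to it in the order of the scan. Cut the list into consecutive groups $A_1,A_2,\dots$ of size $s$, where the last group may be smaller. Put $(A_1,K(c))$ into $\mathcal F$, and also $(A_j,A_{j-1})$ for each $j\ge2$.

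In $\Gamma_{\tau(p)}$, a process $p\in A_1$ has distance at most $3b$ from every member of $K(c)$. A process $p\in A_j$ with $j\ge 2$ has distance at most $4b$, through $c$, from every member of $A_{j-1}$. The number of groups is at most $|B_2|/s$ plus the number of centres. ∎

Since one family serves the entire sweep, we can average over the epochs.

**Lemma 6.4 (Sweep).** *There is $i\in\{1,\dots,L-1\}$ such that, after epoch $i$, the members of $B_{i-1}$ hold at most $k|B_0|/(2n)$ different values.*

*Proof.* For $1\le i\le L-1$ let
$$Y_i=|B_{i-1}\setminus B_{i+1}|+\sum_{(A,D)\in\mathcal F}X_i(A,D).$$
Each member of $B_0$ contributes to the first term for at most two indices $i$. By Lemmas 6.1 and 6.3,
$$\sum_{i=1}^{L-1}Y_i\le2|B_0|+\frac{120L|B_0|}s.$$
Since $L-1\ge2s\ge512$, there is an index $i$ with
$$Y_i\le\frac{128|B_0|}s\le\frac{k|B_0|}{2n}\le\frac k2.$$

Call a process a *source* if it copies no value in epoch $i$. Values are copied only from marked processes, and a marked process keeps its value until the end of the epoch. Moreover, $B_{i-1}$ is closed at $r_{i-1}$. So every value held in $B_{i-1}$ after the epoch is the value of a source in $B_{i-1}$. It suffices to show that there are at most $Y_i$ such sources.

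The first term of $Y_i$ covers the sources outside $B_{i+1}$. Let $p\in B_{i+1}$ be a source, so that $\tau(p)\ge i$. Let $(A,D)\in\mathcal F$ with $p\in A$, and let $a=\mu_i(D)$. We claim that $f_i(p)\le a$, which means that $X_i(A,D)$ counts $p$.

Assume $f_i(p)>a$. Then $a<\log s$. Also $2^a\le Y_i\le k/2$, so $a<\lambda$ and the epoch has a phase $a$. Some $u\in D$ is marked at the start of that phase. By Lemma 6.3, a path of length at most $4b$ leads from $u$ to $p$ in $\Gamma_{\tau(p)}\subseteq\Gamma_i$. Neighbours on this path hear each other in every round of epoch $i$. So $p$ is marked by the end of phase $a$, before it can mark itself. Thus $p$ copies a value, a contradiction. ∎

### 6.3 Termination, Validity, and Agreement

The first two properties do not depend on the schedule.

**Lemma 6.5.** *The algorithm satisfies termination and validity.*

*Proof.* The number of rounds is fixed. By Lemma 5.1(4), the members of an intact set of $q$ processes are active at the end, and so they decide. Every value that a process holds is its input or was held by another process before. ∎

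For agreement we count the values in large and in small components separately. The sweeps are repeated because $B(r)$ may shrink considerably during one of them.

**Lemma 6.6.** *The algorithm satisfies agreement.*

*Proof.* We claim that there is a round $r$, no later than the end of coordination, such that the members of $B(r)$ hold at most $k|B(r)|/n$ values at the end of coordination.

- If $s>n$, then $B(0)=\emptyset$, and we take $r=0$.
- Suppose that some sweep has $|B_L|\ge|B_0|/2$. Take $i$ from Lemma 6.4, and let $r=r_{i-1}$. After epoch $i$, the members of $B(r)$ hold at most $k|B_0|/(2n)\le k|B(r)|/n$ values. Since $B(r)$ is closed at $r$, no other value enters it later.
- Otherwise every sweep halves the size of $B$. After the last round $r$ of coordination we then have $|B(r)|\le n/k<s$, and hence $B(r)=\emptyset$.

This proves the claim. Every component $Z$ of $G_r$ outside $B(r)$ has fewer than $s$ members and is still closed when flooding starts. By Lemma 5.2, its members decide at most $|Z|/g$ values. So the number of decided values is at most
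$$\frac kn\,|B(r)|+\frac1g\,\big(n-|B(r)|\big).$$
Both $k/n$ and $1/g$ are less than $(k+1)/n$. Hence this number is less than $k+1$. ∎

It remains to count the rounds.

**Theorem 6.7 (Round Complexity).** *For $2\le k<n$ and $t<kn/(k+1)$,*
$$R(n,t,k)=O\Big(\frac nk\cdot\log^2k\cdot\log\big(1+\min\{k,\,n/k\}\big)\Big).$$
*In particular, if $t\ge n/2$ and $t\ge k$, then*
$$\lfloor t/k\rfloor\ \le\ R(n,t,k)\ \le\ O\big((t/k)\log^3k\big).$$

*Proof.* By Lemmas 6.5 and 6.6, the algorithm solves $k$-set agreement. Coordination, if it is not skipped, takes $\lceil\log k\rceil\cdot L\cdot\lambda\cdot4b$ rounds. Here $L=O((n/k)\log k)$, $\lambda=O(\log(1+\min\{k,n/k\}))$, and $b=O(1)$. Flooding takes $O(n/k)$ rounds. The lower bound is (1). ∎

## 7 Conclusions

Without a correct majority, general omission failures make set agreement slower than crashes do. The bound $\lfloor t/k\rfloor+1$ fails already for five processes, and no other function of $t/k$ can replace it. The additional cost is at most a factor polylogarithmic in $k$. For $n=2k+1$ and $t=2k-1$, the upper bound drops from $k+1$ to $O(\log^2k)$ rounds.

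We have not determined the exact order in all ranges. For the instances just mentioned, it lies between $\log^*k$ and $\log^2k$. The patterns in Theorem 4.4 lose the same messages in every round, so a stronger lower bound might come from cutting links adaptively.

Our schedule is computable by exhaustive search, but we have no efficient construction, and we did not optimise the constants. It also remains open whether the algorithm can stop early in runs with few failures.

## References

[1] R. Bar-Yehuda, O. Goldreich, and A. Itai. On the time-complexity of broadcast in multi-hop radio networks: An exponential gap between determinism and randomization. *J. Comput. Syst. Sci.* 45(1), 1992.

[2] T. D. Chandra and S. Toueg. Unreliable failure detectors for reliable distributed systems. *J. ACM* 43(2), 1996.

[3] S. Chaudhuri. More choices allow more faults: Set consensus problems in totally asynchronous systems. *Inf. Comput.* 105(1), 1993.

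[4] S. Chaudhuri, M. Herlihy, N. A. Lynch, and M. R. Tuttle. Tight bounds for $k$-set agreement. *J. ACM* 47(5), 2000.

[5] A. Czygrinow, M. Hańćkowiak, and W. Wawrzyniak. Fast distributed approximations in planar graphs. In *Proc. DISC*, 2008.

[6] P. Fraigniaud, M. H. Nguyen, and A. Paz. A simple lower bound for set agreement in dynamic networks. arXiv:2501.07036, 2025.

[7] P. Fraigniaud, M. H. Nguyen, A. Paz, U. Schmid, and H. Rincon Galeana. Lower bounds for $k$-set agreement in fault-prone networks. arXiv:2508.15562, 2025.

[8] J. Komlós and A. G. Greenberg. An asymptotically fast nonadaptive algorithm for conflict resolution in multiple-access channels. *IEEE Trans. Inf. Theory* 31(2), 1985.

[9] N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.* 21(1), 1992.

[10] H. Mendes and M. Herlihy. Tight bounds for connectivity and set agreement in Byzantine synchronous systems. arXiv:1505.04224, 2015.

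[11] K. J. Perry and S. Toueg. Distributed agreement in the presence of processor and communication faults. *IEEE Trans. Softw. Eng.* 12(3), 1986.

[12] K. Peters, U. Nestmann, and C. Wagner. FTMPST: Fault-tolerant multiparty session types. *Log. Methods Comput. Sci.* 19(4:14), 2023.

[13] P. Raïpin Parvédy, M. Raynal, and C. Travers. Strongly terminating early-stopping $k$-set agreement in synchronous systems with general omission failures. *Theory Comput. Syst.* 47(1), 2010.

[14] M. Raynal and C. Travers. Synchronous set agreement: A concise guided tour (including a new algorithm and a list of open problems). In *Proc. PRDC*, 2006.
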